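# Sharp bounds for compositions of multi-frequency maximal operators, and return times for the Hilbert transform below $L^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constants, the best $L^q$ bound, $1<q\le2$, for the composition of Bourgain's weighted maximal multiplier operator with a multiplier of piecewise bounded variation. The bound holds for variation norms and for sharp frequency cutoffs. We deduce that multipliers of bounded $\rho$-variation have $L^q$-bounded maximal truncations when $\rho<2q$. This yields the return times theorem for the Hilbert transform in the range $1/p+1/q<3/2$.

## 1. Introduction

### Setting

Write $e(t)=e^{2\pi it}$. Let $m(D)$ be the operator with Fourier multiplier $m$, and let $P_E=1_E(D)$. For a function $a$ on an ordered set, put
$$\|a\|_{\dot V^r}=\sup_{k_0<\dots<k_J}\Big(\sum_j|a_{k_j}-a_{k_{j-1}}|^r\Big)^{1/r},\qquad \|a\|_{V^r}=\sup|a|+\|a\|_{\dot V^r}.$$
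Dyadic intervals are closed on the left and open on the right. The one of length $2^k$ containing $\xi$ is $\omega_k(\xi)$.

Let $\Xi\subset\mathbb R$ have $N\ge1$ elements, and let $\mathcal T_k$ be the set of dyadic intervals of length $2^k$ that meet $\Xi$. For each such interval $\omega$, let $\phi_\omega$ vanish outside $\omega$ and be Lipschitz on $\omega$. It may jump at the endpoints. Set
$$\Delta_k=\sum_{\omega\in\mathcal T_k}\phi_\omega(D),\qquad A=\sup_\omega|\omega|\operatorname{Lip}(\phi_\omega|_\omega)+\max_{\xi\in\Xi}\|\phi_{\omega_k(\xi)}(\xi)\|_{V^r_k}.$$
Let $\Upsilon$ be a family of at most $M$ disjoint intervals, let $\psi_\upsilon$ vanish outside $\upsilon$, and set
$$\Psi=\sum_{\upsilon\in\Upsilon}\psi_\upsilon(D),\qquad B=\max_\upsilon\|\psi_\upsilon\|_{V^\rho}.$$

### Previous results

The operator $\sup_k|\Delta_kf|$ goes back to Bourgain [2]. Its weighted $L^2$ theory is due to Demeter, Lacey, Tao and Thiele [7]. For $q<2$ and smooth $\phi_\omega$, it was treated by Demeter [5] for separated frequencies and by Nazarov, Oberlin and Thiele [11] in general. The method of [11] gives the bound $(1+\log N)N^{1/q-1/r}$. Coifman, Rubio de Francia and Semmes [4] bounded $\Psi$ by $M^{1/q-1/2+\epsilon}$. Krause [9] gives refinements for the two factors separately, including the removal of this $\epsilon$.

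For the composition, the best result I know is Oberlin's [12, Theorem 1.1]. For smooth $\phi_\omega$, $1<q<2$ and $2<r=\rho<2q$, it states
$$\big\|\sup_k|\Delta_k\Psi f|\big\|_q\le C_{q,r,\epsilon}\,A'B\,(N+M)^{\frac1q-\frac1r+\epsilon}\|f\|_q.$$
Here $A'\ge A$ involves a number of derivatives depending on $\epsilon$. His $V^s$ estimate [12, Theorem 1.2] has the larger exponent $(\frac12-\frac1r)\frac s{s-2}+\frac1q-\frac12+\epsilon$. He points out that one would like to take $\phi_\omega=c_\omega1_\omega$, and that his method does not allow this for $q<2$, even without $\Psi$.

The motivation of [12] is the return times conjecture for the Hilbert transform. Convergence is known for $p>1$, $q\ge2$ [7]. The range $1/p+1/q<3/2$ is known for averages [6, 11], and the corresponding maximal and variational inequalities are known in the Walsh model [13]. The Fourier case with $q<2$ is posed in [13, §1.1].

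### New results

**Theorem 1.** *Let $1<q\le2<r<s<\infty$ and $1\le\rho<\infty$, with $\frac1\rho>\frac1q-\frac12$. Then*
$$\|\Delta_k\Psi f\|_{L^q(V^s_k)}\le C_{q,r,s,\rho}\,AB\,N^{\frac12-\frac1r}(N+M)^{\frac1q-\frac12}\|f\|_q. \tag{1}$$
*The dependence on $N$ and $M$ is optimal for every pair $N,M\ge1$, already for $\sup_k|\Delta_k\Psi f|$ with smooth $\phi_\omega$.*

This improves [12] in four ways:

- There is no $\epsilon$ or logarithm, and the factor $(N+M)^{1/2-1/r}$ becomes $N^{1/2-1/r}$.
- Sharp cutoffs $c_\omega1_\omega$ are allowed.
- The restriction $r<2q$ disappears, and $\rho$ ranges over an interval that is optimal up to its endpoint.
- Every $V^s$ norm with $s>r$ obeys the same bound as the maximal function.

**Theorem 2.** *Let $1<q\le2$, $1\le\rho<2q$ and $\max(2,\rho)<s<\infty$. For a Schwartz function $\eta$, put $m_k(\xi)=\int m(\xi-2^kt)\eta(t)\,dt$. Then*
$$\|m_k(D)g\|_{L^q(V^s_k)}\le C_{q,\rho,s,\eta}\|m\|_{V^\rho}\|g\|_q.$$
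*If $\rho>2q$ and $\int\eta=1$, even the corresponding maximal inequality fails.*

For a Schwartz function $\chi$ and $f,g\in C_c^\infty(\mathbb R)$, let
$$T_k(f,g)(x,z)=\mathrm{p.v.}\!\int f(x+t)g(z+t)\chi(2^kt)\frac{dt}t.$$

**Theorem 3.** *Let $1<p<\infty$, $1<q\le2$, $\frac1p+\frac1q<\frac32$ and $\max(2,p')<s<\infty$. Then*
$$\Big\|\sup_{\|g\|_q\le1}\|T_k(f,g)(x,z)\|_{L^q_z(V^s_k)}\Big\|_{L^p_x}\le C_{p,q,s,\chi}\|f\|_p. \tag{2}$$

In particular, the $M^{q,*}$ Carleson inequality asked for in [13] holds in the same range as its Walsh model.

A *system* is a Lebesgue probability space with an invertible measure-preserving map.

**Theorem 4.** *Let $1<p,q\le\infty$ and $\frac1p+\frac1q<\frac32$. Let $(X,\tau)$ be a system and $f\in L^p(X)$. There is a set $X_0\subset X$ of full measure such that for every $x\in X_0$, every system $(Y,\sigma)$ and every $g\in L^q(Y)$, the limit*
$$\lim_{R\to\infty}\sum_{0<|n|\le R}\frac{f(\tau^nx)g(\sigma^ny)}n$$
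*exists for almost every $y\in Y$.*

## 2. Tools

Throughout, $1<q\le2$. Implicit constants depend only on the exponents and on fixed Schwartz functions. In the proofs of the upper bounds, functions lie in $L^2\cap L^q$ and $k$ ranges over a finite interval $K\subset\mathbb Z$. The constants do not depend on $K$, so density and monotone convergence remove these restrictions.

### Variation norms

We have $\|ab\|_{V^r}\le\|a\|_{V^r}\|b\|_{V^r}$ and $\|a\|_{V^s}\le\|a\|_{V^r}\le3\|a\|_{\ell^r}$ for $r\le s$. For a partition $\mathcal P$ of $K$ into intervals,
$$\|a\|_{V^s(K)}\lesssim\Big(\sum_{I\in\mathcal P}\|a\|_{V^s(I)}^s\Big)^{1/s}. \tag{3}$$
Indeed, each $I$ contains an endpoint of at most two increments that leave $I$.

Every interval with integer endpoints is a disjoint union of dyadic intervals, at most two of each length. This gives the Rademacher–Menshov inequality
$$\|(a_i)_{i=0}^{2^m}\|_{\dot V^2}\le\sqrt2\sum_{l=0}^m\Big(\sum_{i=1}^{2^l}|a_{i2^{m-l}}-a_{(i-1)2^{m-l}}|^2\Big)^{1/2}. \tag{4}$$

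### Quoted inequalities

We use vector-valued Calderón–Zygmund theory and the Fefferman–Stein inequality for the Hardy–Littlewood operator $\mathcal M$; see [8]. We also use the following three results.

**(R)** If $g_{j,n}=P_{U_n}g_{j,n}$ for disjoint intervals $U_n$, then
$$\Big\|\sum_ng_{j,n}\Big\|_{L^q(\ell^2_j)}\lesssim\|g_{j,n}\|_{L^q(\ell^2_{j,n})}.$$
This is the dual of the $\ell^2$-valued extension of Rubio de Francia's inequality [16].

**(M)** Call the intervals $\theta\pm[2^l,2^{l+1}]$, $l\in\mathbb Z$, the *blocks around $\theta$*. Suppose that for each $j$ there is $\theta_j$ with $\sum_i\|m_{j,i}\|_{V^1(J)}\le1$ for all blocks $J$ around $\theta_j$. Then
$$\|m_{j,i}(D)f_j\|_{L^q(\ell^2_{j,i})}\lesssim\|f_j\|_{L^q(\ell^2_j)}.$$
Modulation and Khintchine's inequality reduce this to $\theta_j=0$ and a single $i$. That case is the vector-valued Marcinkiewicz theorem, which follows from its weighted form [10] by extrapolation [8].

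**(L)** Fix a Schwartz function $\varphi$ with $\hat\varphi=1$ on $[-1,1]$ and $\hat\varphi=0$ outside $[-2,2]$. Put $\varphi_l=2^l\varphi(2^l\cdot)$. For $r>2$,
$$\big\|\|\varphi_l*f_j\|_{V^r_l}\big\|_{L^q(\ell^2_j)}\lesssim\|f_j\|_{L^q(\ell^2_j)}.$$
For $q=2$ this is the Lépingle–Bourgain inequality [2, §3], summed in $j$. Since $\sum_l|\varphi_l'(x)|\lesssim|x|^{-2}$, vector-valued Calderón–Zygmund theory gives $1<q<2$.

### Four lemmas

The first lemma is from [4]. Steps are allowed to be single points.

**Lemma 5.** *If $\|\psi\|_{V^\rho}\le1$, then $\psi=\sum_{j\ge0}\psi^{(j)}$ uniformly, where $\psi^{(j)}$ is a step function with at most $2^j+1$ steps and $|\psi^{(j)}|\lesssim2^{-j/\rho}$.*

*Proof.* The function $t(\xi)=\|\psi\|^\rho_{\dot V^\rho((-\infty,\xi])}\in[0,1]$ is nondecreasing, and $|\psi(\xi)-\psi(\xi')|^\rho\le|t(\xi)-t(\xi')|$. On each level set of $\lfloor2^jt\rfloor$, replace $\psi$ by one of its values there. The error is at most $2^{-j/\rho}$. These partitions are nested, so successive differences give the decomposition. ∎

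**Lemma 6.** *If $U_1,\dots,U_L$ are disjoint intervals and $\frac1\rho>\frac1q-\frac12$, then*
$$\|P_{U_n}\Psi f\|_{L^q(\ell^2_n)}\lesssim B(L+M)^{\frac1q-\frac12}\|f\|_q.$$

*Proof.* Express each $P_{U_n}$ through modulated Hilbert transforms. The $\ell^2$-valued weak type $(1,1)$ inequality shows that $f\mapsto\|P_{U_n}f\|_{\ell^2_n}$ has weak $(1,1)$ norm $O(L^{1/2})$. Its $L^2$ norm is at most $1$. By interpolation,
$$\|P_{U_n}f\|_{L^q(\ell^2_n)}\lesssim L^{\frac1q-\frac12}\|f\|_q. \tag{5}$$
Suppose $\psi_\upsilon=c_\upsilon1_\upsilon$ with $|c_\upsilon|\le1$. There are at most $L+M$ nonempty intervals $U_n\cap\upsilon$. Applying (R) and then (5) to them gives the claim. In general, Lemma 5 gives the bound $B\sum_j2^{-j/\rho}(L+2^jM)^{1/q-1/2}$, which suffices. ∎

Write $\omega_k(\theta)=[\theta-b_k^-,\theta+b_k^+)$. Then $0\le b_k^\pm\le2^k$ and $b^\pm_{k+1}-b^\pm_k\in\{0,2^k\}$. Hence, for each sign,
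$$\text{distinct positive values of }b_k^\pm\text{ differ by a factor of at least }2. \tag{6}$$

**Lemma 7.** *For $r>2$ and arbitrary $\theta_j\in\mathbb R$,*
$$\big\|\|P_{\omega_k(\theta_j)}f_j\|_{V^r_k}\big\|_{L^q(\ell^2_j)}\lesssim\|f_j\|_{L^q(\ell^2_j)}.$$

*Proof.* Split the intervals at $\theta_j$, modulate and reflect. Repeated values do not affect a variation norm. It therefore suffices to treat $\|P_{(0,b)}f_j\|_{V^r(b\in B_j)}$, where distinct elements of $B_j\subset(0,\infty)$ differ by a factor of at least $2$.

The map $l(b)=\lfloor\log_2b\rfloor$ is strictly increasing on $B_j$. Write
$$1_{(0,b)}=1_{(0,\infty)}\hat\varphi(2^{-l(b)}\cdot)+\mu_b.$$
The first term is handled by (L) and (M). The function $\mu_b$ is supported in $[2^{l(b)},2^{l(b)+1}]$ and has bounded $V^1$ norm. So (M) controls the $L^q(\ell^2_{j,b})$ norm of $\mu_b(D)f_j$. ∎

The next lemma is a case of Burkholder's concave function inequality [3, §20]. Let $\mathbb E_b$ denote averaging over the dyadic intervals of length $2^{-b}$.

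**Lemma 8.** *If $b_1\le\dots\le b_m$ and $F_j\in L^2(\mathbb R)$, then*
$$\|F_j\|_{L^q(\ell^2_j)}\lesssim\big\|(\mathbb E_{b_j}|F_j|^2)^{1/2}\big\|_{L^q(\ell^2_j)}.$$

*Proof.* For $q=2$ there is equality. Let $q<2$, and put $Y_j=\mathbb E_{b_j}|F_j|^2$ and $S_j=\sum_{i\le j}Y_i$. For $\lambda>0$,
$$\min\Big(\sum_j|F_j|^2,\lambda\Big)\le\sum_j|F_j|^21_{S_j\le\lambda}+\lambda1_{S_m>\lambda}.$$
Since $\mathbb E_{b_j}S_j=S_j$, the integral of the right side is unchanged if $|F_j|^2$ is replaced by $Y_j$. It is therefore at most $2\int\min(S_m,\lambda)$. Multiply by $\lambda^{q/2-2}$ and integrate in $\lambda$. ∎

## 3. A chaining lemma

In Sections 3–5 we assume $2<r<s<\infty$. In Sections 3 and 4 we write $\Lambda=L^{1/2-1/r}$.

**Lemma 9.** *Let $u_{k,n}$, for $k\in K$ and $1\le n\le L$, be functions on a measure space, and let $\alpha\ge0$. Assume the following.*

*(a) For every finite family $v_{j,n}\in\operatorname{span}\{u_{k,n}:k\in K\}$,*
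$$\Big\|\sum_nv_{j,n}\Big\|_{L^q(\ell^2_j)}\lesssim\|v_{j,n}\|_{L^q(\ell^2_{j,n})}.$$

*(b) $\big\|\|u_{k,n}\|_{V^r_k}\big\|_{L^q(\ell^2_n)}\lesssim\alpha$.*

*(c) There is a partition $\mathcal E$ of $K$ into at most $L+1$ intervals such that, for every partition $\mathcal P$ into intervals refining $\mathcal E$ and all scalars $|d_{I,n}|\le1$,*
$$\Big\|\Big\|\sum_nd_{I,n}(u_{k,n}-u_{\min I,n})\Big\|_{V^s(k\in I)}\Big\|_{L^q(\ell^2_{I\in\mathcal P})}\lesssim\Lambda\alpha.$$

*Then $\|\sum_nc_{k,n}u_{k,n}\|_{L^q(V^s_k)}\lesssim\Lambda\alpha$ for all scalars $c_{k,n}$ with $\max_n\|c_{k,n}\|_{V^r_k}\le1$.*

*Proof.* **Step 1: partitions.** Put $w(I)=\sum_n\|c_{k,n}\|^r_{\dot V^r(k\in I)}$. Then $w(K)\le L$ and $w([a,b])+w([b,c])\le w([a,c])$.

An interval $[a,b]$ with $w\le2\lambda$ splits into at most two intervals with $w\le\lambda$. To see this, take the largest $m\le b$ with $w([a,m])\le\lambda$. If $m<b$, then $w([a,m+1])>\lambda$, so $w([m+1,b])\le\lambda$.

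Split $\lceil\log_2L\rceil$ times and take the common refinement with $\mathcal E$. Call the result $\mathcal P_0$, and continue splitting. We obtain nested partitions with
$$|\mathcal P_j|\le3L2^j,\qquad w(I)\le2^{-j}\quad(I\in\mathcal P_j).$$

For $I\in\mathcal P_0$ put $d^0_{I,n}=c_{\min I,n}$. For $j\ge1$ and $I\in\mathcal P_j$ with parent $\hat I\in\mathcal P_{j-1}$, put $d^j_{I,n}=c_{\min I,n}-c_{\min\hat I,n}$. Each parent has at most one child with $d^j_{I,\cdot}\neq0$. Hence, for $j\ge1$,
$$\sum_n|d^j_{I,n}|^r\le2^{1-j},\qquad\sum_{I\in\mathcal P_j}|d^j_{I,n}|^r\le1. \tag{7}$$

For $k\in I\in\mathcal P_j$ define
$$X^j_k=X^j_I=\sum_nd^j_{I,n}u_{\min I,n},\qquad Y^j_k=\sum_nd^j_{I,n}(u_{k,n}-u_{\min I,n}).$$
Since $K$ is finite, $w$ vanishes on $\mathcal P_j$ for large $j$. Telescoping gives
$$G_k:=\sum_nc_{k,n}u_{k,n}=\sum_{j\ge0}(X^j_k+Y^j_k).$$

**Step 2: the terms $Y^j$.** We have $|d^j_{I,n}|\lesssim2^{-j/r}$. By (3) and (c), $\|Y^j\|_{L^q(V^s)}\lesssim2^{-j/r}\Lambda\alpha$, which is summable.

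**Step 3: the terms $X^j$, $j\ge1$.** By Hölder's inequality and (7),
$$\|d^j_{I,n}\|_{\ell^2_n}\lesssim2^{-j/r}\Lambda,\qquad\|d^j_{I,n}\|_{\ell^2_I}\lesssim2^{j/2-j/r}\Lambda.$$
Combine the first bound with Cauchy–Schwarz and (b), and the second with (a) and (b). This gives
$$\|X^j_I\|_{L^q(\ell^\infty_I)}\lesssim2^{-j/r}\Lambda\alpha,\qquad\|X^j_I\|_{L^q(\ell^2_I)}\lesssim2^{j/2-j/r}\Lambda\alpha.$$
By (3) and Hölder's inequality,
$$\|X^j\|_{L^q(V^s)}\lesssim\|X^j_I\|_{L^q(\ell^2_I)}^{2/s}\|X^j_I\|_{L^q(\ell^\infty_I)}^{1-2/s}\lesssim2^{j/s-j/r}\Lambda\alpha.$$
This is summable because $s>r$.

**Step 4: the term $X^0$.** Its successive values are $G_{\min I}$, $I\in\mathcal P_0$. Repeating the last one if necessary, list them as a sequence of length $2^m+1$ with $2^m\lesssim L$, and apply (4). The $l$-th term involves $2^l$ consecutive increments. By (a) and Hölder's inequality, its $L^q$ norm is
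$$\lesssim2^{l(\frac12-\frac1r)}\big\|\|c_{k,n}u_{k,n}\|_{V^r_k}\big\|_{L^q(\ell^2_n)}\lesssim2^{l(\frac12-\frac1r)}\alpha.$$
The sum over $l\le m$ is $O(\Lambda\alpha)$. Finally, $\|G_{\min K}\|_q\lesssim\alpha$ by (a) and (b). ∎

A first consequence is an exponential sum estimate of the kind found in [2], [7, Lemma 8.4], [11] and [17].

**Corollary 10.** *Suppose at most $L$ points $\xi_n$ lie in distinct dyadic intervals of length $2^b$, and $Q$ is an interval of length $2^{-b}$. Then, for all scalars $a_{k,n}$,*
$$\Big(\frac1{|Q|}\int_Q\Big\|\sum_na_{k,n}e(\xi_nx)\Big\|_{V^s_k}^2dx\Big)^{1/2}\lesssim\Lambda\Big(\sum_n\|a_{k,n}\|_{V^r_k}^2\Big)^{1/2}.$$

*Proof.* Put $\alpha_n=\|a_{k,n}\|_{V^r_k}$ and discard the indices with $\alpha_n=0$. Apply Lemma 9 on $(Q,dx/|Q|)$ with $q=2$, $u_{k,n}=\alpha_ne(\xi_nx)$, $c_{k,n}=a_{k,n}/\alpha_n$ and $\alpha=\|\alpha_n\|_{\ell^2}$. The frequencies split into two $2^b$-separated sets, so (a) is the usual Bessel inequality for separated exponentials. Conditions (b) and (c) are trivial. ∎

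## 4. Disjoint chains of intervals

The next proposition is the main estimate. It bounds the variation by a square function, with a constant whose growth in $L$ does not depend on $q$. The idea of estimating locally in $L^2$ appears in [5] for separated frequencies. Lemma 8 lets us use it at many spatial scales at once.

**Proposition 11.** *Let $U_1,\dots,U_L$ be disjoint dyadic intervals, with $|U_n|=2^{\kappa_n}$ and $\xi_n\in U_n$. Suppose $\|c_{k,n}\|_{V^r_k}\le1$, and $c_{k,n}=0$ for $k>\kappa_n$. Then*
$$\Big\|\sum_nc_{k,n}P_{\omega_k(\xi_n)}g\Big\|_{L^q(V^s_k)}\lesssim L^{\frac12-\frac1r}\|P_{U_n}g\|_{L^q(\ell^2_n)}.$$

*Proof.* We apply Lemma 9 with
$$g_n=P_{U_n}g,\qquad u_{k,n}=1_{k\le\kappa_n}P_{\omega_k(\xi_n)}g_n,\qquad\alpha=\|g_n\|_{L^q(\ell^2_n)}.$$
Condition (a) follows from (R), and (b) from Lemma 7. It remains to check (c).

Form $\mathcal E$ by cutting $K$ between $\kappa_n$ and $\kappa_n+1$ for every $n$. Let $\mathcal P$ refine $\mathcal E$, and fix $I=[a,b]\in\mathcal P$. For each $n$, either $u_{k,n}=0$ throughout $I$, or $\kappa_n\ge b$. We keep only indices of the second kind. For these, the intervals $\omega_b(\xi_n)\subset U_n$ are distinct. For $k\in I$ put
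$$g_{I,n}=P_{\omega_b(\xi_n)\setminus\omega_a(\xi_n)}g_n,\qquad h_{k,n}(x)=e(-\xi_nx)P_{\omega_k(\xi_n)}g_{I,n}(x),$$
and let $v_{I,n}(x)=\|h_{k,n}(x)\|_{V^r(k\in I)}$. The function appearing in (c) is
$$F_I(x)=\Big\|\sum_nd_{I,n}h_{k,n}(x)e(\xi_nx)\Big\|_{V^s(k\in I)}.$$

Let $Q$ be a dyadic interval of length $2^{-b}$, and let $z\in Q$. The Fourier support of $h_{k,n}$ lies in $[-2^b,2^b]$, so $h_{k,n}=\varphi_b*h_{k,n}$. By Minkowski's inequality, for $y\in Q$,
$$\|h_{k,n}(y)\|_{V^r_k}+2^{-b}\|h'_{k,n}(y)\|_{V^r_k}\lesssim\int\frac{2^b\,v_{I,n}(t)}{(1+2^b|y-t|)^2}\,dt\lesssim\mathcal Mv_{I,n}(z). \tag{8}$$
For $x\in Q$, the identity $h_{k,n}(x)=h_{k,n}(z)+\int_z^xh'_{k,n}$ gives
$$F_I(x)\le\Big\|\sum_nd_{I,n}h_{k,n}(z)e(\xi_nx)\Big\|_{V^s_k}+\int_Q\Big\|\sum_nd_{I,n}h'_{k,n}(y)e(\xi_nx)\Big\|_{V^s_k}dy.$$
Take the $L^2$ average over $x\in Q$. Corollary 10 and (8) yield
$$(\mathbb E_bF_I^2)^{1/2}(z)\lesssim\Lambda\|\mathcal Mv_{I,n}(z)\|_{\ell^2_n}.$$
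Now apply Lemma 8, the Fefferman–Stein inequality and Lemma 7, in this order:
$$\|F_I\|_{L^q(\ell^2_I)}\lesssim\Lambda\|\mathcal Mv_{I,n}\|_{L^q(\ell^2_{I,n})}\lesssim\Lambda\|v_{I,n}\|_{L^q(\ell^2_{I,n})}\lesssim\Lambda\|g_{I,n}\|_{L^q(\ell^2_{I,n})}.$$

For fixed $n$, the sets $\omega_{\max I}(\xi_n)\setminus\omega_{\min I}(\xi_n)$ are disjoint, and each is a union of at most two intervals. By (6), each block around $\xi_n$ meets $O(1)$ of them. Hence (M) gives $\|g_{I,n}\|_{L^q(\ell^2_{I,n})}\lesssim\alpha$. This proves (c). ∎

## 5. Proof of the upper bound in Theorem 1

We split the tree of dyadic intervals in the manner of a heavy-path decomposition. For $1\le2^i\le N$, let
$$\mathcal T^i=\Big\{\omega\in\bigcup_{k\in K}\mathcal T_k:\ 2^i\le\#(\omega\cap\Xi)<2^{i+1}\Big\}.$$
Fix $i$ with $\mathcal T^i$ nonempty. Its maximal members $U_1,\dots,U_L$ are disjoint, so $L\le2^{-i}N$.

Two members contained in the same $U_n$ cannot be disjoint, since $U_n$ has fewer than $2^{i+1}$ points of $\Xi$. They therefore form a chain, and every dyadic interval between two of them also belongs to $\mathcal T^i$. Choose $\xi_n\in\Xi$ in the smallest member of this chain. Then $\mathcal T^i$ is the disjoint union
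$$\mathcal T^i=\bigcup_{n=1}^L\{\omega_k(\xi_n):k\in K_n\}, \tag{9}$$
where $K_n$ is an interval of integers and $|U_n|=2^{\max K_n}$.

Put $c_{k,n}=1_{K_n}(k)\phi_{\omega_k(\xi_n)}(\xi_n)$, so that $\|c_{k,n}\|_{V^r_k}\le3A$. Define $\mu_{k,n}$ by
$$1_{K_n}(k)\phi_{\omega_k(\xi_n)}=c_{k,n}1_{\omega_k(\xi_n)}+\mu_{k,n}.$$
The function $\mu_{k,n}$ vanishes outside $U_n$. On a block $J=\xi_n\pm[2^l,2^{l+1}]$ it vanishes if $l>k$. Otherwise the Lipschitz condition gives $\|\mu_{k,n}\|_{V^1(J)}\lesssim A2^{l-k}$, including a possible jump at an endpoint of $\omega_k(\xi_n)$. By (R) and (M),
$$\Big\|\sum_n\mu_{k,n}(D)g\Big\|_{L^q(\ell^2_k)}\lesssim\|\mu_{k,n}(D)P_{U_n}g\|_{L^q(\ell^2_{k,n})}\lesssim A\|P_{U_n}g\|_{L^q(\ell^2_n)}.$$

Proposition 11 handles the terms $c_{k,n}1_{\omega_k(\xi_n)}$. Take $g=\Psi f$ and use Lemma 6. The contribution of $\mathcal T^i$ to the left side of (1) is
$$\lesssim AL^{\frac12-\frac1r}\|P_{U_n}\Psi f\|_{L^q(\ell^2_n)}\lesssim AB(2^{-i}N)^{\frac12-\frac1r}(N+M)^{\frac1q-\frac12}\|f\|_q.$$
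Summing the geometric series in $i$ proves (1). ∎

## 6. Proof of the upper bound in Theorem 2

Choose $r$ with $\max(2,\rho)<r<\min(s,2q)$. Then $\gamma=\frac1q-\frac1r$ satisfies $0<\gamma<\frac1r$. We first treat the sampled multipliers
$$S_km(\xi)=m\big(2^k\lfloor2^{-k}\xi\rfloor\big).$$

**Step 1: step functions.** Suppose $|m|\le1$ and $m$ is constant on each component of $\mathbb R\setminus\Xi$, where $\#\Xi=N\ge1$. We claim that
$$\|(S_km)(D)g\|_{L^q(V^s_k)}\lesssim N^{1/r}\|g\|_q. \tag{10}$$
Since $m$ is constant on each dyadic interval that misses $\Xi$, we have the exact identity
$$S_km=m-m\sum_{\omega\in\mathcal T_k}1_\omega+\sum_{\omega\in\mathcal T_k}m(\min\omega)1_\omega.$$
A splitting of this kind is used for time-frequency model sums in [7].

The first term has norm $O(N^{1/q-1/2})$, by Lemma 6 with $U_1=\mathbb R$. The second has norm $O(N^\gamma)$, by Theorem 1 with the sharp cutoffs $\phi_\omega=1_\omega$. Both bounds are $O(N^{1/r})$.

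For the third term use the decomposition (9), with $c_{k,n}=1_{K_n}(k)\,m(\min\omega_k(\xi_n))$. For $k\in K_n$, the point $\min\omega_k(\xi_n)$ moves monotonically inside $U_n$. This interval contains fewer than $2^{i+1}$ points of $\Xi$. So $c_{k,n}$ changes value $O(2^i)$ times, and $\|c_{k,n}\|_{V^r_k}\lesssim2^{i/r}$. By Proposition 11 and (5), the third term has norm
$$\lesssim\sum_{1\le2^i\le N}2^{i/r}(2^{-i}N)^\gamma\lesssim N^{1/r}.$$
This proves (10).

**Step 2: general $m$.** Since $\sum_j2^{-j/\rho}2^{j/r}<\infty$, Lemma 5 and (10) give
$$\|(S_km)(D)g\|_{L^q(V^s_k)}\lesssim\|m\|_{V^\rho}\|g\|_q. \tag{11}$$

**Step 3: averaging.** By translating $m$ and modulating $g$, the bound (11) also holds for the multipliers $m(\theta+2^k\lfloor2^{-k}(\xi-\theta)\rfloor)$, uniformly in $\theta$. Their average over $\theta\in[0,2^{\max K}]$ is $\int_0^1m(\xi-2^kt)\,dt$, for all $k\in K$.

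The $V^\rho$ norm is invariant under dilation and reflection. So the same bound holds for $\int_0^1m(\xi-2^k\lambda t)\,dt$, uniformly in $\lambda\ne0$. Integration by parts gives
$$m_k(\xi)=-\int_{\mathbb R}\lambda\eta'(\lambda)\int_0^1m(\xi-2^k\lambda t)\,dt\,d\lambda.$$
Minkowski's inequality finishes the proof. ∎

## 7. Return times

We quote three theorems. In the first two, $f\in C_c^\infty(\mathbb R)$.

**(C)** The variation-norm Carleson theorem [15]. For $\rho>2$ and $\rho'<p<\infty$,
$$\Big\|\int_{-\infty}^\xi\hat f(\zeta)e(x\zeta)\,d\zeta\Big\|_{L^p_x(V^\rho_\xi)}\lesssim\|f\|_p.$$

**(D1)** [7, Corollaries 3.8 and 3.9]. For $1<p<\infty$,
$$\Big\|\sup_{\|g\|_2\le1}\|T^*(f,g)(x,\cdot)\|_2\Big\|_{L^p_x}\lesssim\|f\|_p,$$
where $T^*(f,g)(x,z)$ is either of
$$\sup_{a>0}\frac1{2a}\int_{-a}^a|f(x+t)g(z+t)|\,dt,\qquad\sup_{a>0}\Big|\int_{|t|>a}f(x+t)g(z+t)\frac{dt}t\Big|.$$

**(D2)** [7, Corollary 3.11]. Theorem 4 holds for $p>1$ and $q\ge2$.

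Oberlin [13, 14] observed that a maximal multiplier theorem would turn (C) into a return times estimate if (C) held for some $\rho<2$, which it does not. Theorem 2 makes this route work with $\rho>2$.

### Proof of Theorem 3

**The case $p\ge2$.** Put
$$m^x(\xi)=\mathrm{p.v.}\!\int f(x+t)e(\xi t)\frac{dt}t=\pi i\Big(f(x)-2\int_{-\infty}^{-\xi}\hat f(\zeta)e(x\zeta)\,d\zeta\Big).$$
If $\hat\eta=\chi$, then $T_k(f,g)(x,\cdot)=(m^x)_k(D)g$ in the notation of Theorem 2. Choose $2<\rho<\min(s,2q)$. By Theorem 2, the supremum in (2) is $O(\|m^x\|_{V^\rho})$. Now (C) gives (2).

**The case $p<2$.** We have
$$\frac{\chi(t)}t=\frac{\chi(0)1_{|t|\le1}}t+O\big((1+|t|)^{-2}\big).$$
Hence (D1) gives (2) at the exponents $(p_0,2,\infty)$ for every $1<p_0<\infty$, where $V^\infty$ means $\ell^\infty$.

The hypotheses allow us to choose $\theta$ with
$$\max\Big(\frac2q-1,\frac2s\Big)<\theta<\frac2{p'}<1.$$
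Define $p_0,q_1,s_1$ by
$$\frac1p=\frac{1-\theta}{p_0}+\frac\theta2,\qquad\frac1q=\frac{1-\theta}2+\frac\theta{q_1},\qquad s_1=\theta s.$$
Then $1<p_0<2$, $1<q_1\le2$ and $s_1>2$. By the first case, (2) holds at $(2,q_1,s_1)$. It remains to interpolate.

To a sequence $(a_k)_{k\in K}$ associate the array $(a_{k_0},a_{k_1}-a_{k_0},a_{k_2}-a_{k_1},\dots)$, indexed by all increasing sequences in $K$. Its $\ell^\infty(\ell^s)$ norm is comparable to $\|a\|_{V^s}$, with absolute constants. Let $\mathcal B_{q,s}$ be the space of bounded operators $L^q\to L^q(\ell^\infty(\ell^s))$, with these finite index sets.

For $f\in C_c^\infty$, the operator $g\mapsto(T_k(f,g)(x,\cdot))_{k\in K}$ depends continuously on $x$ in $\mathcal B_{q,s}$. Indeed, each kernel is $f(x)\,\mathrm{p.v.}\,\chi(2^kt)/t$ plus an $L^1$ function depending continuously on $x$. Thus (2) says that one fixed linear map extends boundedly from $L^p$ to $L^p(\mathcal B_{q,s})$.

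By complex interpolation [1, Theorem 5.1.2], this map is bounded from $L^p$ to $L^p([\mathcal B_{2,\infty},\mathcal B_{q_1,s_1}]_\theta)$. Bilinear interpolation [1, Theorem 4.4.1], applied to $(T,g)\mapsto Tg$, embeds $[\mathcal B_{2,\infty},\mathcal B_{q_1,s_1}]_\theta$ contractively in $\mathcal B_{q,s}$. This proves (2). ∎

### Proof of Theorem 4

By (D2) we may assume $q<2$. Since $L^\infty(X)\subset L^2(X)$, we may also assume $p<\infty$.

**Step 1: transfer to $\mathbb Z$.** Take a smooth function $\beta$ supported in $[-\frac18,\frac18]$ with $\int\beta=1$. Take a smooth function $\tilde\beta$ supported in $(-\frac12,\frac12)$ and equal to $1$ on $[-\frac38,\frac38]$. For finitely supported $f,g$ on $\mathbb Z$, put
$$F=\sum_nf(n)\beta(\cdot-n),\qquad G=\sum_ng(n)\tilde\beta(\cdot-n).$$
If $i,l\in\mathbb Z$ and $|x-i|,|z-l|\le\frac18$, then
$$T_k(F,G)(x,z)=\sum_nf(i+n)g(l+n)\ \mathrm{p.v.}\!\int\beta(x-i+t-n)\chi(2^kt)\frac{dt}t.$$
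Let $k\le0$. For $n=0$ the last integral is $O(1)$. For $n\ne0$ it equals $\chi(2^kn)/n+O(n^{-2})$, because the derivative of $\chi(2^kt)/t$ is $O(t^{-2})$ uniformly in $k$.

The supremum in $k$ of the total error has $\ell^q_l$ norm
$$\lesssim\|g\|_q\sum_n\frac{|f(i+n)|}{1+n^2},$$
and the last sum has $\ell^p_i$ norm $O(\|f\|_p)$. Theorem 3 therefore gives
$$\Big\|\sup_{\|g\|_q\le1}\Big\|\sup_{k\le0}\Big|\sum_{n\ne0}f(i+n)g(l+n)\frac{\chi(2^kn)}n\Big|\Big\|_{\ell^q_l}\Big\|_{\ell^p_i}\lesssim\|f\|_p. \tag{12}$$

**Step 2: sharp truncations.** Take a smooth $\chi_0$ with $1_{[-1,1]}\le\chi_0\le1_{[-2,2]}$, and put $\chi_1(t)=t\chi_0(t)$. If $j\ge0$, $2^j\le R<2^{j+1}$ and $n\ne0$, then
$$\Big|\frac{1_{|n|\le R}-\chi_0(2^{-j}n)}n\Big|\le2^{-j}1_{|n|\le2^{j+1}}\le2\,\frac{\chi_1(2^{-j-1}n)}n.$$
For a sequence $a$ and an integer $R_0\geq1$, let $\mathcal N_{R_0}(a)$ be the $\ell^q$ operator norm of
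$$g\mapsto\max_{1\le R\le R_0}\Big|\sum_{0<|n|\le R}\frac{a_n\,g(\cdot+n)}n\Big|.$$
It is a continuous function of $(a_n)_{|n|\le R_0}$. Apply (12) to $(\chi_0,f,g)$ and to $(\chi_1,|f|,|g|)$. We obtain, uniformly in $R_0$,
$$\sum_i\mathcal N_{R_0}\big(f(i+\cdot)\big)^p\lesssim\sum_i|f(i)|^p. \tag{13}$$

**Step 3: Calderón transference.** Let $f\in L^p(X)$, and put
$$W(x)=\sup_{R_0}\mathcal N_{R_0}\big((f(\tau^nx))_n\big).$$
Apply (13) to the sequence $f(\tau^ix)1_{|i|\le T+R_0}$, keeping only the terms $|i|\le T$ on the left. Integrate in $x$ and divide by $2T+1$. Letting $T\to\infty$ and then $R_0\to\infty$ gives $\|W\|_{L^p(X)}\lesssim\|f\|_{L^p(X)}$.

Next apply the definition of $\mathcal N_{R_0}$ to the sequence $g(\sigma^ly)1_{|l|\le T+R_0}$, and argue in the same way. For every system $(Y,\sigma)$ and every $x$ with $W(x)<\infty$, this gives
$$\Big\|\sup_R\Big|\sum_{0<|n|\le R}\frac{f(\tau^nx)g(\sigma^ny)}n\Big|\Big\|_{L^q_y(Y)}\le W(x)\|g\|_{L^q(Y)}. \tag{14}$$

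Let $X_0$ be the intersection of $\{W<\infty\}$ with the set of full measure given by (D2) for $q=2$. For $x\in X_0$, the series converges almost everywhere whenever $g\in L^2(Y)$. By (14), the set of $g$ for which it converges almost everywhere is closed in $L^q(Y)$. Since $L^2(Y)$ is dense in $L^q(Y)$, the theorem follows. ∎

## 8. Sharpness

Let $E_N(x)=\sum_{n=0}^{N-1}e(nx)$. Then $\|E_N\|_{L^q[0,1]}\lesssim N^{1-1/q}$. If $k$ ranges over $N$ consecutive integers, some $x+k/N$ lies within $1/(2N)$ of an integer. Hence
$$\max_k|E_N(x+k/N)|\ge2N/\pi\qquad\text{for all }x. \tag{15}$$
By periodicity, for any Schwartz function $H$,
$$\lim_{T\to\infty}T^{-1/q}\|E_N\,H(\cdot/T)\|_q=\|E_N\|_{L^q[0,1]}\|H\|_q. \tag{16}$$
Fix a nonzero Schwartz function $h$ with $\hat h$ supported in $[-\frac14,\frac14]$.

### Sharpness of Theorem 1

Let $\Xi$ consist of the points $\xi_n=n+\frac13$, $0\le n<N$. Fix $\beta\in C_c^\infty((0,1))$ equal to $1$ on $[\frac14,\frac34]$. For $-N<k\le0$ and $\omega=\omega_k(\xi_n)$, put
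$$\phi_\omega(\xi)=N^{-1/r}e(nk/N)\,\beta\Big(\frac{\xi-\min\omega}{|\omega|}\Big),$$
and let all other $\phi_\omega$ vanish. Then $A\lesssim1$, and the rescaled derivatives of each order are bounded independently of $N$. The point $\xi_n$ has relative position $\frac13$ or $\frac23$ in $\omega$. So $\phi_\omega=N^{-1/r}e(nk/N)$ within distance $2^{-N}/12$ of $\xi_n$.

Let $\nu=\max(1,\lfloor M/N\rfloor)$, so that $N\nu\gtrsim N+M$. By Khintchine's inequality there are signs $\varepsilon_j$, with $\varepsilon_0=1$, such that
$$H=hE_\nu,\qquad\tilde H(y)=h(y)\sum_{j=0}^{\nu-1}\varepsilon_je(jy)$$
satisfy $\|H\|_q\lesssim\nu^{1-1/q}$ and $\|\tilde H\|_q\gtrsim\nu^{1/2}$.

For large $T$ put $f(x)=e(x/3)E_N(x)H(x/T)$. If $M<N$, let $\Psi$ be the identity. Otherwise let its multiplier equal $\varepsilon_j$ on the open interval of length $1/T$ centred at $\xi_n+j/T$, for all $n<N$ and $j<\nu$. This uses $N\nu\le M$ intervals. In both cases $B\lesssim1$, and
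$$\Delta_k\Psi f(x)=N^{-1/r}e(x/3)E_N(x+k/N)\tilde H(x/T),\qquad-N<k\le0.$$
By (15) and (16), for large $T$,
$$\frac{\|\sup_k|\Delta_k\Psi f|\|_q}{\|f\|_q}\gtrsim\frac{N^{1-1/r}\nu^{1/2}}{(N\nu)^{1-1/q}}=N^{\frac12-\frac1r}(N\nu)^{\frac1q-\frac12}\gtrsim N^{\frac12-\frac1r}(N+M)^{\frac1q-\frac12}.$$

For $N=1$, the multiplier of $\Psi$ can also be regarded as a single function with $V^\rho$ norm $O(\nu^{1/\rho})$. So (1) fails if $\frac1\rho<\frac1q-\frac12$. ∎

### Sharpness of Theorem 2

Let $\int\eta=1$, and let $\delta$ be a small power of $2$. For $0\le n<N$ and $1\le j\le N$, put
$$m(\xi)=e(nj/N)\quad\text{when }\delta^{2j+1}<|\xi-n|\le\delta^{2j-1},$$
and let $m=0$ elsewhere. Then $\|m\|_{V^\rho}\lesssim N^{2/\rho}$. Define $k_j$ by $2^{k_j}=\delta^{2j}$. For $\delta$ small enough, $|m_{k_j}(n)-e(nj/N)|\le\frac14$ for all $n$ and $j$.

Take $g=E_N\,h(\cdot/T)$. Each $m_{k_j}$ is smooth, so as $T\to\infty$,
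$$m_{k_j}(D)g(x)=h(x/T)\sum_nm_{k_j}(n)e(nx)$$
up to an error of $L^q$ norm $o(T^{1/q})$. By (15), the maximum over $j$ of the modulus of the last sum is at least $(\frac2\pi-\frac14)N$. By (16), the maximal operator therefore has norm $\gtrsim N^{1/q}$. A uniform bound forces $\frac1q\le\frac2\rho$, that is, $\rho\le2q$. ∎
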